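# A Short Proof of the Optimal Rate-Distortion-Leakage Tradeoff for Single-Server Information Retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yakimenka, Lin, Rosnes, and Kliewer determined the minimum download rate for retrieving one of $\mathsf M$ large files from a single server, subject to constraints on the distortion and on the server's probability of guessing the requested index. We give a short proof of their theorem. Slicing the query distribution into level sets leaves rate, distortion, and leakage unchanged, and turns every response into an ordinary lossy code with one distortion constraint. The theorem then follows from its one-file case, which is Shannon's rate-distortion theorem. Neither joint nor conditional rate-distortion theory is needed. The same argument identifies an optimal scheme and gives an explicit tradeoff for binary data.

**Index Terms.** Information leakage, level sets, lossy compression, private information retrieval, rate-distortion theory, single server.

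## I. Introduction

Private information retrieval, due to Chor *et al.* [2], hides from a server which file a user wants. With one server, perfect privacy forces the user to download every file. Lin *et al.* [3] determined how much is saved when some leakage is tolerated. Weng *et al.* [4] and Yakimenka *et al.* [1] also allowed the retrieved file to be distorted, a setting known as lossy weakly-private information retrieval (LWPIR). The main theorem of [1] expresses the minimum LWPIR download rate as an optimization over $\mathsf M+3$ queries, with one distortion level for each query and file.

The converse in [1, App. B], which is the only one we know of, has four stages. It imports from [4] a single-letter bound involving a conditional mutual information between vectors. It bounds that quantity by Gray's joint rate-distortion function with $\mathsf M$ distortion constraints. It splits this function by an additivity theorem [5, Thm. 3.1]. Finally, it limits the number of queries by Carathéodory's theorem. The first three stages deal with one obstacle: given a query, the files are not equally likely to be the requested one, so their distortions carry different weights.

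In this paper, we remove that obstacle at no cost, by splitting each query into queries under which the requested index is uniform on a subset. This has two consequences.

i) The theorem of [1] follows at full strength from Shannon's theorem and linear algebra, with no further entropy calculation (Theorem 1). Moreover, $\mathsf M+2$ queries suffice.

ii) It is optimal to request a random subset of the files and to compress it with a distortion that depends only on its size (Corollary 1). For binary data with Hamming distortion, this gives a parametric closed form for the tradeoff (Corollary 2). Finding a closed form is listed as open in [1, Sec. VII].

The tools are classical. Decomposition into level sets is the layer-cake representation [6, Thm. 1.13], which also underlies slice sampling [7]. Posteriors that are uniform on subsets are known to be extremal in bounds between entropy and guessing probability [8], and they appear in the design of low-leakage channels [9]. Subset queries were used in [1], [3], [4]. Our achievability argument is that of [1], and our query count uses the usual elimination proof of Carathéodory's theorem. What we add is the use of level sets to reduce the LWPIR converse to the one-file case.

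Section II sets up the model. Section III proves the theorem and then derives the corollaries, and Section IV concludes. To keep the paper self-contained, Appendix A proves the form of Shannon's theorem that we use.

## II. Preliminaries and Problem Statement

### A. Notation

We write $[n]\triangleq\{1,\dots,n\}$ and denote an indicator by $\mathbb 1[\cdot]$. Entropy $\mathsf H$, binary entropy $\mathsf H_{\mathrm b}$, and mutual information $\mathsf I$ are in bits. The alphabet $\mathcal X$ is finite, $X$ is uniform on $\mathcal X$, and $\mathrm d\colon\mathcal X\times\mathcal X\to\mathbb R_{\ge0}$ is an arbitrary distortion measure. The expected distortion of any reconstruction of $X$ lies in $\mathcal I\triangleq[\delta_{\min},\delta_{\max}]$, where
$$\delta_{\min}\triangleq\mathbb E\Bigl[\min_y \mathrm d(X,y)\Bigr],\qquad \delta_{\max}\triangleq\max_{x,y}\mathrm d(x,y).$$

### B. System Model

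The model is that of [1]. The server holds $\mathsf M$ files $\boldsymbol X^{(1)},\dots,\boldsymbol X^{(\mathsf M)}\in\mathcal X^\beta$, whose symbols are independent copies of $X$. The requested index $M$ is uniform on $[\mathsf M]$. The user draws a query $Q$ from a finite set $\mathcal Q$ according to $P_{Q|M}$, and $(M,Q)$ is independent of the files. We write
$$P(m,q)\triangleq P_{Q|M}(q|m)/\mathsf M,\qquad P_Q(q)=\sum_m P(m,q).$$

On query $q$, the server returns a function $A_q$ of the files, encoded with a binary prefix-free code that may depend on $q$. A user who wants file $m$ outputs $\hat{\boldsymbol X}^{(m)}(q,A_q)\in\mathcal X^\beta$.

### C. Download Rate, Distortion, and Information Leakage

Let $\beta R_q$ be the expected length of the response to $q$, and let
$$D_q^{(m)}\triangleq\frac1\beta\sum_{i=1}^\beta\mathbb E\Bigl[\mathrm d\bigl(X_i^{(m)},\hat X_i^{(m)}(q,A_q)\bigr)\Bigr].$$
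The rate, distortion, and leakage of the scheme are
$$R=\sum_{q,m}P(m,q)R_q,\qquad D=\sum_{q,m}P(m,q)D_q^{(m)},\qquad L=\sum_q\max_m P(m,q).\tag{1}$$

Let $R^*(\mathsf D,\mathsf L;\mathsf M,\beta)$ be the infimum of $R$ over schemes with $D\le\mathsf D$ and $L\le\mathsf L$. Its limit as $\beta\to\infty$ is denoted by $R^*(\mathsf D,\mathsf L;\mathsf M)$. We assume $\mathsf D\ge\delta_{\min}$ and $\mathsf L\ge1/\mathsf M$, since otherwise no scheme exists.

### D. Lossy Compression

The rate-distortion function is
$$\mathfrak R(\delta)\triangleq\min_{P_{Y|X}\colon\ \mathbb E[\mathrm d(X,Y)]\le\delta}\mathsf I(X;Y).$$
It is convex, nonincreasing, and continuous on $\mathcal I$ [10, Ch. 3], and $\mathfrak R(\delta_{\max})=0$.

A *code for $n$ symbols* maps $n$ independent copies of $X$ to a word of a binary prefix-free code, and maps that word to a reconstruction in $\mathcal X^n$. The encoder may use private randomness. The distortion of the code is its expected distortion per symbol.

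**Proposition 1** (Shannon [11]). *Let $\delta\in\mathcal I$.*

*(a) Every code for $n$ symbols with distortion $\delta$ has expected length at least $n\mathfrak R(\delta)$.*

*(b) For every $\varepsilon>0$ and all large $n$, some deterministic code for $n$ symbols has distortion at most $\delta$ and expected length at most $n(\mathfrak R(\delta)+\varepsilon)$.*

This is the only coding theorem we use. The standard proof is recalled in Appendix A.

## III. The Optimal Tradeoff for an Infinite File Size

### A. Minimum Download Rate

The case $|\mathcal Q|=\mathsf M+3$ of the following statement is [1, Thm. 2].

**Theorem 1.** *Fix a finite set $\mathcal Q$ with $|\mathcal Q|\ge\mathsf M+2$. The limit $R^*(\mathsf D,\mathsf L;\mathsf M)$ exists and equals*
$$\begin{aligned}
\min_{P_{Q|M},\ \{\mathsf D_q^{(m)}\}}\quad&\sum_{q\in\mathcal Q}P_Q(q)\sum_{m\in[\mathsf M]}\mathfrak R\bigl(\mathsf D_q^{(m)}\bigr)\\
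\text{s.t.}\quad&\sum_{q\in\mathcal Q}\max_{m\in[\mathsf M]}P(m,q)\le\mathsf L,\\
&\sum_{q\in\mathcal Q}\sum_{m\in[\mathsf M]}P(m,q)\,\mathsf D_q^{(m)}\le\mathsf D.
\end{aligned}\tag{2}$$

*Proof:* Since $\mathfrak R$ is infinite below $\delta_{\min}$ and zero from $\delta_{\max}$ on, we may take all $\mathsf D_q^{(m)}$ in $\mathcal I$. The feasible set is then nonempty and compact, so the minimum is attained. Call it $V$.

*Achievability.* Take a minimizer of (2). On query $q$, the server compresses each file $m$ to distortion $\mathsf D_q^{(m)}$ by Proposition 1(a)–(b), using the codes of part (b), and concatenates the codewords. Both constraints hold, and the rate is at most $V+\mathsf M\varepsilon$ for all large $\beta$.

*Converse.* Take any scheme with $D\le\mathsf D$ and $L\le\mathsf L$, for any file size and any number of queries. It suffices to show that $R\ge V$.

*1) Slice the queries.* For a query $q$ and a nonempty set $\mathcal S\subseteq[\mathsf M]$, let $\xi(q,\mathcal S)$ be the length of the interval of levels $t>0$ at which
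$$\{m\colon P(m,q)\ge t\}=\mathcal S.$$
This level set contains $m$ exactly when $t\le P(m,q)$. It is nonempty exactly when $t\le\max_mP(m,q)$. Hence
$$P(m,q)=\sum_{\mathcal S\ni m}\xi(q,\mathcal S),\qquad \max_mP(m,q)=\sum_{\mathcal S}\xi(q,\mathcal S).\tag{3}$$
Let $D_q^{\mathcal S}$ be the average of $D_q^{(m)}$ over $m\in\mathcal S$. Substituting (3) into $\sum_qP(m,q)=1/\mathsf M$ and into (1) gives
$$\sum_{q,\mathcal S}\xi(q,\mathcal S)\,\mathbb 1[m\in\mathcal S]=\frac1{\mathsf M}\quad(m\in[\mathsf M]),\qquad
\sum_{q,\mathcal S}\xi(q,\mathcal S)=L,\qquad
\sum_{q,\mathcal S}\xi(q,\mathcal S)\,|\mathcal S|\,D_q^{\mathcal S}=D,\tag{4}$$
and
$$\sum_{q,\mathcal S}\xi(q,\mathcal S)\,|\mathcal S|\,R_q=R.\tag{5}$$

*2) Keep $\mathsf M+2$ slices.* The system (4) has $\mathsf M+2$ linear equations. If more weights than that are positive, the homogeneous system has a nonzero solution $z$ supported on them. Choose its sign so that adding $z$ to $\xi$ does not increase the sum in (5). The entries of $z$ sum to zero, so one is negative. Move $\xi$ in the direction $z$ until a weight vanishes. After repeating this, $\xi\ge0$ has at most $\mathsf M+2$ positive entries, (4) still holds, and the sum in (5) is at most $R$.

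*3) Apply Shannon's theorem to each slice.* The response to $q$ is a code for the $|\mathcal S|\beta$ symbols of the files in $\mathcal S$, with the other files acting as the encoder's randomness. Its expected length is $\beta R_q$ and its distortion is $D_q^{\mathcal S}$. By Proposition 1(a),
$$R_q\ge|\mathcal S|\,\mathfrak R\bigl(D_q^{\mathcal S}\bigr).\tag{6}$$
Now use the surviving pairs $u=(q,\mathcal S)$ as the queries in (2), giving any spare queries probability zero. Set
$$P'(m,u)\triangleq\xi(q,\mathcal S)\,\mathbb 1[m\in\mathcal S],\qquad
\mathsf D_u^{(m)}\triangleq\begin{cases}D_q^{\mathcal S}&\text{if }m\in\mathcal S,\\ \delta_{\max}&\text{otherwise.}\end{cases}$$
By (4), $P'$ is a joint distribution with $M$ uniform, and both constraints of (2) hold. Since $\mathfrak R(\delta_{\max})=0$, evaluating the objective and using (6) gives
$$V\le\sum_{q,\mathcal S}\xi(q,\mathcal S)\,|\mathcal S|^2\,\mathfrak R\bigl(D_q^{\mathcal S}\bigr)\le\sum_{q,\mathcal S}\xi(q,\mathcal S)\,|\mathcal S|\,R_q\le R.\qquad\blacksquare$$

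*Remark.* The route of [1] can itself be shortened by reopening the proof of Shannon's converse. Grouping the terms of (8) below by file gives $R_q\ge\sum_m\mathfrak R(D_q^{(m)})$, an operational form of Gray's additivity, and Step 2 can then be applied to scale factors on the original queries. Slicing makes this inequality unnecessary. It also exhibits an optimal scheme, as we show next.

### B. Optimality of Subset Queries

The results from here on are by-products and are not needed for Theorem 1.

**Corollary 1.** *With $w$ ranging over probability distributions on $[\mathsf M]$ and each $\delta_k$ over $\mathcal I$,*
$$R^*(\mathsf D,\mathsf L;\mathsf M)=\min\Biggl\{\sum_{k=1}^{\mathsf M}w_k\,k\,\mathfrak R(\delta_k)\colon\ \sum_{k=1}^{\mathsf M}\frac{w_k}{k}\le\mathsf L,\ \ \sum_{k=1}^{\mathsf M}w_k\delta_k\le\mathsf D\Biggr\}.\tag{7}$$

*Proof:* The minimum is attained by compactness. Given a scheme meeting the constraints, take $\xi$ from Step 1 and put
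$$w_k\triangleq k\sum_{q}\sum_{|\mathcal S|=k}\xi(q,\mathcal S).$$
Let $\delta_k$ be the $\xi$-weighted average of $D_q^{\mathcal S}$ over the same pairs, or any point of $\mathcal I$ if $w_k=0$. By (4), we have $\sum_kw_k=1$, $\sum_kw_k/k=L$, and $\sum_kw_k\delta_k=D$. By (5), (6), and convexity, $R\ge\sum_kw_kk\,\mathfrak R(\delta_k)$.

In the other direction, the user draws $k$ from $w$ and sends a uniformly random $k$-subset containing $M$. The server compresses those files to distortion $\delta_k$ by Proposition 1(b). Given the subset, $M$ is uniform on it, so the leakage is $\sum_kw_k/k$. The distortion is at most $\sum_kw_k\delta_k$, and for large $\beta$ the rate exceeds the objective of (7) by at most $\mathsf M\varepsilon$. $\blacksquare$

The examples in [1, Sec. IV] show that joint time-sharing in subset size and distortion can be necessary. By Corollary 1, it is always sufficient.

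### C. Example: Binary Data With Hamming Distortion

For $\mathcal X=\{0,1\}$ with Hamming distortion, $\mathfrak R(\delta)=1-\mathsf H_{\mathrm b}(\delta)$ on $[0,1/2]$. Here two consecutive subset sizes suffice.

**Corollary 2.** *Let $\mathsf L=\frac{\alpha}{\mathsf N}+\frac{1-\alpha}{\mathsf N+1}$ with $\mathsf N\in[\mathsf M-1]$ and $\alpha\in[0,1]$, and let $0<\mathsf D\le1/2$. Put $\delta_k^*\triangleq1/(1+2^{\lambda/k})$, where $\lambda\ge0$ is determined by $\alpha\delta^*_{\mathsf N}+(1-\alpha)\delta^*_{\mathsf N+1}=\mathsf D$. Then, for binary data with Hamming distortion,*
$$R^*(\mathsf D,\mathsf L;\mathsf M)=\alpha\mathsf N\bigl(1-\mathsf H_{\mathrm b}(\delta^*_{\mathsf N})\bigr)+(1-\alpha)(\mathsf N+1)\bigl(1-\mathsf H_{\mathrm b}(\delta^*_{\mathsf N+1})\bigr).$$
*In particular, $R^*(\mathsf D,1/k;\mathsf M)=k\,(1-\mathsf H_{\mathrm b}(\mathsf D))$ for every $k\in[\mathsf M]$.*

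The proof is in Appendix B. For $\mathsf M=3$, $\mathsf N=2$, and $\alpha=1/2$, the corollary shows that the scheme of [1, Sec. IV-B], which was optimized there for one fixed query distribution, is optimal among all schemes.

## IV. Conclusion and Future Work

Rate and distortion are linear in the query distribution, and the guessing probability is additive over its level sets. These two facts reduce the theorem of Yakimenka *et al.* to Shannon's theorem and show that subset queries are optimal. The second identity in (3) has no counterpart for mutual information leakage, which slicing can increase. It would be interesting to know when subset queries remain optimal under that metric.

## Appendix A: Proof of Proposition 1

Both arguments are standard; see [11] and [12, Ch. 10]. We include them to cover variable-length codes and an exact distortion constraint, including at $\delta=\delta_{\min}$.

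*1) Converse.* Let $A$ be the codeword, $\ell(A)$ its length, and $Y_i$ the reconstruction of $X_i$. Put $\delta_i\triangleq\mathbb E[\mathrm d(X_i,Y_i)]$. Then
$$\mathbb E[\ell(A)]\ge\mathsf H(A)\ge\mathsf I(X_1,\dots,X_n;A)\ge\sum_{i=1}^n\mathsf I(X_i;Y_i)\ge\sum_{i=1}^n\mathfrak R(\delta_i)\ge n\mathfrak R(\delta).\tag{8}$$
The first inequality holds because the code is prefix-free. The third uses the independence of the $X_i$ and data processing, and the last uses convexity.

*2) Achievability.* Let $e(x,y)\triangleq\mathrm d(x,y)-\min_{y'}\mathrm d(x,y')$ and $\eta\triangleq\delta-\delta_{\min}$. If $\eta>0$, continuity of $\mathfrak R$ gives a channel $W=P_{Y|X}$ with $I\triangleq\mathsf I(X;Y)\le\mathfrak R(\delta)+\varepsilon$ and $\mathbb E[e(X,Y)]<\eta$. If $\eta=0$, take $W$ attaining $I=\mathfrak R(\delta)$, so that $e(X,Y)=0$ almost surely.

Call $\boldsymbol y$ *good for* $\boldsymbol x$ if
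$$\sum_{i=1}^n e(x_i,y_i)\le n\eta\qquad\text{and}\qquad W^n(\boldsymbol y|\boldsymbol x)\le2^{n(I+\varepsilon)}P_Y^n(\boldsymbol y).$$
Let $g(\boldsymbol x)$ be the probability of these words under $W^n(\cdot|\boldsymbol x)$. By the law of large numbers, $\mathbb E[g(\boldsymbol X)]\to1$, so $g(\boldsymbol X)\to1$ in probability.

Draw $\lceil2^{n(I+2\varepsilon)}\rceil$ words independently from $P_Y^n$. Each is good for $\boldsymbol x$ with probability at least $2^{-n(I+\varepsilon)}g(\boldsymbol x)$. The probability that none is good for $\boldsymbol X$ is therefore at most $\mathbb E[\exp(-2^{n\varepsilon}g(\boldsymbol X))]$, which tends to zero. Fix a list of words that meets this bound.

The encoder sends a flag bit followed by the index of a good word, if there is one. Otherwise, the flag is followed by an uncompressed word $\boldsymbol y$ with $e(x_i,y_i)=0$ for all $i$. In both cases $\sum_ie(x_i,y_i)\le n\eta$, so the distortion is at most $\delta_{\min}+\eta=\delta$. The expected length is at most $n(\mathfrak R(\delta)+3\varepsilon)+o(n)$, and $\varepsilon$ was arbitrary. $\blacksquare$

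## Appendix B: Proof of Corollary 2

For $s>0$, let $f(s)\triangleq\min_{\delta\in[0,1]}\{\mathfrak R(\delta)/s+\lambda\delta\}$. Differentiation shows that the minimum is attained at $\delta=1/(1+2^{\lambda s})$, and
$$f(s)=\frac{1-\log_2(1+2^{-\lambda s})}{s}=\int_0^\lambda\frac{\mathrm dt}{1+2^{ts}}.$$
The integrand is convex and nonincreasing in $s>0$, and hence so is $f$.

Let $h$ be the affine function that agrees with $f$ at $1/(\mathsf N+1)$ and $1/\mathsf N$. It is nonincreasing. No point $1/k$ with $k\in[\mathsf M]$ lies strictly between these two points, so $f(1/k)\ge h(1/k)$. Every feasible point of (7) therefore satisfies
$$\sum_kw_kk\,\mathfrak R(\delta_k)+\lambda\mathsf D\ \ge\ \sum_kw_kf(1/k)\ \ge\ h\Bigl(\sum_k\frac{w_k}{k}\Bigr)\ \ge\ h(\mathsf L).$$
The choice $w_{\mathsf N}=\alpha$, $w_{\mathsf N+1}=1-\alpha$, and $\delta_k=\delta_k^*$ is feasible and gives equality throughout. The last assertion is the case $\alpha\in\{0,1\}$. $\blacksquare$

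## References

[1] Y. Yakimenka, H.-Y. Lin, E. Rosnes, and J. Kliewer, "Optimal rate-distortion-leakage tradeoff for single-server information retrieval," arXiv:2111.05160, 2021.

[2] B. Chor, O. Goldreich, E. Kushilevitz, and M. Sudan, "Private information retrieval," *J. ACM*, vol. 45, no. 6, 1998.

[3] H.-Y. Lin, S. Kumar, E. Rosnes, A. Graell i Amat, and E. Yaakobi, "The capacity of single-server weakly-private information retrieval," *IEEE J. Sel. Areas Inf. Theory*, vol. 2, no. 1, 2021, arXiv:2001.08727.

[4] C.-W. Weng, Y. Yakimenka, H.-Y. Lin, E. Rosnes, and J. Kliewer, "Generative adversarial user privacy in lossy single-server information retrieval," *IEEE Trans. Inf. Forensics Security*, vol. 17, 2022, arXiv:2012.03902.

[5] R. M. Gray, "A new class of lower bounds to information rates of stationary sources via conditional rate-distortion functions," *IEEE Trans. Inf. Theory*, vol. 19, no. 4, 1973.

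[6] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. American Mathematical Society, 2001.

[7] R. M. Neal, "Slice sampling," *Ann. Statist.*, vol. 31, no. 3, 2003.

[8] M. Feder and N. Merhav, "Relations between entropy and error probability," *IEEE Trans. Inf. Theory*, vol. 40, no. 1, 1994.

[9] MHR. Khouzani and P. Malacaria, "Generalised entropies and metric-invariant optimal countermeasures for information leakage under symmetric constraints," arXiv:1811.09652, 2018.

[10] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[11] C. E. Shannon, "Coding theorems for a discrete source with a fidelity criterion," *IRE Nat. Conv. Rec.*, pt. 4, 1959.

[12] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.
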